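\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\divh}{\operatorname{div}_{H}}
\newcommand{\nablah}{\nabla_{\!H}}
\newcommand{\Deltah}{\Delta_{H}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\lso}{L^2_{\overline{\sigma}}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Global solutions by truncation]{Primitive Equations with Horizontal
Viscosity: Global Solutions by Truncation of the Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

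\begin{document}

\begin{abstract}
We give an elementary proof of the global well-posedness theorem of Hussein,
Saal and Wrona for the $3D$-primitive equations with only horizontal viscosity
in a cylinder with no-slip walls. Cutting the velocity $v$ at a height of order
$(\log\|\partial_zv\|_{L^2})^{1/2}$ turns the $L^2$-estimate for $\partial_zv$
into the closed inequality $Y'\le CY\log Y$. This replaces the logarithmic
Sobolev inequality, the logarithmic Gr\"onwall lemma and the coupled first order
estimates of the earlier proofs. Their hypothesis $\partial_zv_0\in L^q$, $q>2$,
also becomes unnecessary: the solution is global whenever
$v_0,\partial_zv_0\in L^2$.
\end{abstract}

\maketitle

\section{Introduction and main result}

The primitive equations model large scale flows in hydrostatic balance. Without
vertical viscosity nothing smooths the velocity in the vertical direction, and
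global existence depends on a bound for the vertical shear. The purpose of this
note is to derive that bound in a short and direct way.

\subsection{The equations}
Fix $h>0$ and a bounded smooth domain $G\subset\R^2$, and let
$\Omega=G\times(-h,h)$ with coordinates $(x,y,z)$. The horizontal velocity
$v=(v^1,v^2)$, the vertical velocity $w$ and the pressure $p$ satisfy
\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
\partial_tv+v\cdot\nablah v+w\,\partial_zv-\Deltah v+\nablah p&=0
 &&\text{in }\Omega\times(0,T),\\
\partial_zp=0,\qquad \divh v+\partial_zw&=0&&\text{in }\Omega\times(0,T),\\
v&=0&&\text{for }(x,y)\in\partial G,\\
w&=0&&\text{for }z=\pm h,\\
v&=v_0&&\text{for }t=0.
\end{aligned}\right.
\end{equation}
Operators with the subscript $H$ act in $(x,y)$ only. No condition is imposed on
$v$ at $z=\pm h$.

\subsection{Previous results}
For full viscosity, global strong solutions with $H^1$-data are due to Cao and
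Titi \cite{CT}, and to Kukavica and Ziane \cite{KZ} for no-slip conditions. Ju
\cite{Ju} showed that $v_0,\partial_zv_0\in L^2$ suffices.

For horizontal viscosity and periodic boundary conditions, Cao, Li and Titi
proved global well-posedness for $v_0\in H^2$ in \cite{CLT16}, and for
$v_0\in H^1\cap L^\infty$ with $\partial_zv_0\in L^{2+\eta}$, $\eta>0$, in
\cite{CLT17}. Hussein, Saal and Wrona \cite{HSW} treated problem \eqref{eq:PE}
and reduced the assumptions to $v_0\in L^2$, $\partial_zv_0\in L^{2+\eta}$,
$\eta>0$. See also \cite{LTY} for the removal of $v_0\in L^\infty$ in the
periodic case.

These results rest on one scheme. One shows $\|v\|_{L^q}\le C\sqrt q$, bounds
$\|v\|_{L^\infty}$ by a logarithmic Sobolev inequality, estimates the vertical
and horizontal derivatives simultaneously, and concludes with a logarithmic
Gr\"onwall lemma. Logarithmic Sobolev inequalities also underlie the later work
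on stochastic forcing \cite{SS} and on vertical thermal diffusion \cite{CLTW}.
Recent accounts of the literature are given in \cite{Ka,WZ}.

\subsection{Main result and discussion}
The spaces and the notions of solution are defined in Section~\ref{sec:pre}. As
in \cite[Definition~2.2]{HSW}, the constraint $\divh\overline{v_0}=0$ on the
vertical mean is understood as $v_0\in\lso(\Omega)$.

\begin{theorem}[Global solutions]\label{thm:main}
Let $\eta\ge0$ and $v_0\in\lso(\Omega)$ with
$\partial_zv_0\in L^{2+\eta}(\Omega)^2$. For every $T>0$, problem \eqref{eq:PE}
has a unique $z$-weak solution $v$ on $(0,T)$, and
$v\in C([0,T],L^2(\Omega)^2)$. Put
\[
N(\delta,T):=\sup_{t\in[\delta,T]}
\big(\|\nabla v\|_{2}^2+\|\partial_zv\|_{2+\eta}^{2+\eta}\big)
+\int_\delta^T\|\nablah\nabla v\|_{2}^2\,dt .
\]
\begin{enumerate}
\item[(a)] If $v_0\in H^1(\Omega)^2$ vanishes on $\partial G\times(-h,h)$, then
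$v$ is a strong solution on $(0,T)$. If $v_0$ is also bounded, then
\[
N(0,T)\le C_{\eta,h,T}\big(\|v_0\|_{H^1}+\|\partial_zv_0\|_{2+\eta}
+\|v_0\|_\infty\big),
\]
where $C_{\eta,h,T}(\cdot)$ is an increasing function determined by $\eta,h,T$
and the fixed domain $G$.
\item[(b)] In any case $v$ is a strong solution on $(\delta,T)$, and
$N(\delta,T)<\infty$, for every $\delta\in(0,T)$.
\end{enumerate}
\end{theorem}

For $\eta>0$ this contains both parts of the global theorem
\cite[Theorem~1.3]{HSW}. To our knowledge the case $\eta=0$, which includes all
$H^1$-data, is new. The separate results of \cite{HSW} on forced problems, which
are local in time or for small data, are not considered here.

The idea is as follows. The $L^2$-estimate for $v_z=\partial_zv$ produces the
term $\int|v||v_z||\nablah v_z|$. The earlier proofs put $v$ into $L^\infty$,
and this is what brings in the higher norms. We write $|v|\le k+g$ with
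$g=(|v|-k)_+$. For $Y=e+\|v\|_2^2+\|v_z\|_2^2$, Ladyzhenskaya's inequality on
horizontal slices and the fundamental theorem of calculus in $z$ give
\[
Y'\le C\big(k^2+\|g\|_6^3\,Y^{1/2}\big)\,Y .
\]
The distribution of $v$ has Gaussian tails, so $\|g\|_6^3\le CY^{-1/2}$ for some
$k$ of order $\sqrt{\log Y}$. Hence $Y'\le CY\log Y$. All other norms then obey
linear differential inequalities, one at a time.

The Gaussian tails come from two short tests of the equation, with $|v|^2v$ and
with $\sinh(\lambda v^i)$. In both, the pressure is handled by the embedding
$W^{1,1}_0(G)\subset L^2(G)$. Besides the two logarithmic lemmas, we thus avoid
the equation for $v-\overline v$, the mixed derivative theorem and the lower
bound on the local existence time, all of which are used in \cite{HSW}. Only
textbook facts on Sobolev spaces and on the Laplace and Stokes operators in $G$
are quoted.

Several ingredients are adapted from earlier work, and are proved again below.
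The Gaussian tails, in the equivalent form $\|v\|_q\le C\sqrt q$, and their use
in an estimate with logarithmic loss were discovered in \cite{CLT16}. Deriving
them from an $L^2$-bound on $\nablah p$ follows \cite{HSW}. So do the Galerkin
basis and the estimates in Lemma~\ref{lem:hor}, in Steps~2 and~4 of
Proposition~\ref{prop:local}, and in Proposition~\ref{prop:lq}. Coupling a
Lebesgue norm of the whole velocity to a Stokes estimate for the pressure is an
idea of \cite{KZ}. The second inequality in \eqref{eq:sup} appears in
\cite[Section~2]{CLTW}. The new step is Proposition~\ref{prop:key}, where it is
applied to the truncated velocity. Balancing a cut-off against the logarithm of
a higher norm is in the spirit of Brezis and Gallouet \cite{BG}.

\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes the setting and justifies the energy identities for
solutions of limited regularity. Local solutions are constructed in
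Section~\ref{sec:loc}. Section~\ref{sec:glob} contains the global \textit{a
priori} bound and the proof of Theorem~\ref{thm:main}. The elementary
inequalities used throughout are proved in Section~\ref{sec:ineq}.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$,
and $\ip fg=\int_\Omega f\cdot g$. We abbreviate $L^r((-h,h),L^q(G))$ to
$L^r_zL^q_{xy}$, and similarly for Sobolev spaces. The number of components is
omitted. Set
\[
H=H^1_zL^2_{xy},\qquad W=L^2_zH^1_{0,xy},\qquad V=H^1_zH^1_{0,xy},
\]
\[
\|f\|_H^2=\|f\|^2+\|f_z\|^2,\qquad \|f\|_V=\|\nablah f\|_H,\qquad
[f]=\|f\|_{L^2_zL^4_{xy}} .
\]
Thus $H\cap W$ is the space of $H^1(\Omega)$-functions with zero lateral trace.
Constants $C$ depend only on $\Omega$, and subscripts indicate further
dependence.

\subsection{Hydrostatic-solenoidal vector fields}\label{subsec:sol}
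Let $L^2_\sigma(G)$ be the $L^2$-closure of the divergence free fields in
$C_c^\infty(G)^2$. We use the following classical facts, see
\cite[Chapter~I]{Te}. The orthogonal complement of $L^2_\sigma(G)$ is
$\nablah H^1(G)$. The Dirichlet Laplacian in $L^2(G)^2$ and the Stokes operator
in $L^2_\sigma(G)$ are positive and self-adjoint with compact inverse. Their
domains consist of the $H^2\cap H^1_0$-fields in these spaces, and their
eigenfunctions are smooth on $\overline G$.

Let $\overline v=\frac1{2h}\int_{-h}^hv\,dz$ and
$\lso=\lso(\Omega)=\{v\in L^2(\Omega)^2:\overline v\in L^2_\sigma(G)\}$, with
orthogonal projection $\PP$. A subscript $\os$ denotes intersection with $\lso$.
The operator $A=-\PP\Deltah$ acts on $\overline v$ as the Stokes operator, and
on $v-\overline v$ as the Dirichlet Laplacian in each slice. It is therefore
self-adjoint in $\lso$, with
\[
D(A)=W_{\os}\cap L^2_zH^2_{xy},\qquad D(A^{1/2})=W_{\os},\qquad
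\|v\|_{L^2_zH^2_{xy}}\le C\|Av\| .
\]
For $v\in H^1((0,T),\lso)\cap L^2((0,T),D(A))$ the function $\|\nablah v\|^2$ is
absolutely continuous, and
\begin{equation}\label{eq:square}
\ddt\|\nablah v\|^2+\|\partial_tv\|^2+\|Av\|^2=\|\partial_tv+Av\|^2 .
\end{equation}
Finally, put
\begin{gather*}
w(v)=-\int_{-h}^z\divh v\,dz',\qquad B(v,f)=v\cdot\nablah f+w(v)f_z,\\
S(v)=(\divh v)\,v_z-v_z\cdot\nablah v .
\end{gather*}
If $v\in W_{\os}$, then $w(v)=0$ at $z=\pm h$. For smooth $v$ one has
$\partial_zB(v,v)=B(v,v_z)-S(v)$.

\subsection{$z$-weak and strong solutions}

\begin{definition}\label{def:sol}
A \emph{$z$-weak solution} on $(0,T)$ with initial value $v_0\in H_{\os}$ is a
weakly continuous map $v\colon[0,T]\to\lso$ with $v(0)=v_0$ and
$v\in L^\infty((0,T),H)\cap L^2((0,T),V)$ such that, in the sense of
distributions,
\begin{equation}\label{eq:weak}
\ddt\ip v\varphi+\ip{\nablah v}{\nablah\varphi}+\ip{B(v,v)}\varphi=0
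\qquad\text{for all }\varphi\in W_{\os}.
\end{equation}
It is a \emph{strong solution} if
\begin{equation}\label{eq:class}
v\in L^\infty((0,T),H^1(\Omega))\cap L^2((0,T),V),\qquad
\partial_tv,\ \Deltah v\in L^2((0,T)\times\Omega).
\end{equation}
\end{definition}

By weak continuity, $v(t)\in H$ for every $t\in[0,T]$, and $v(t)\in H\cap W$ for
every $t$ if $v$ is strong.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $v,\hat v$ be $z$-weak solutions and $u=v-\hat v$. Then
$u\in C([0,T],L^2)$, the function $\|u\|^2$ is absolutely continuous, and
\begin{equation}\label{eq:diff}
\tfrac12\ddt\|u\|^2+\|\nablah u\|^2=-\ip{B(u,v)}u .
\end{equation}
In particular $v\in C([0,T],L^2)$ and
\begin{equation}\label{eq:energy}
\|v(t)\|^2+2\int_0^t\|\nablah v\|^2\,ds=\|v_0\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lady}, $[v]$ and $[v_z]$ lie in $L^4(0,T)$, and likewise for
$\hat v$. Together with \eqref{eq:weak} and \eqref{eq:B1} this gives
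\begin{align*}
u&\in X:=L^2((0,T),W_{\os})\cap L^4((0,T),L^2_zL^4_{xy}),\\
\partial_tu&\in L^2((0,T),W_{\os}')+L^{4/3}((0,T),L^2_zL^{4/3}_{xy})\subset X'.
\end{align*}
Reflect $u$ evenly at $t=0$ and $t=T$ and mollify in time. The resulting
functions satisfy $u_n\to u$ in $X$ and $\partial_tu_n\to\partial_tu$ in $X'$.
The identity $\ddt\|f\|^2=2\ip{\partial_tf}f$ for $f=u_n-u_m$ shows that $(u_n)$
converges in $C([0,T],L^2)$, and the identity for $f=u_n$ passes to the limit.
Now \eqref{eq:diff} follows from $B(v,v)-B(\hat v,\hat v)=B(u,v)+B(\hat v,u)$
and \eqref{eq:cancel}. For \eqref{eq:energy} take $\hat v=0$.
\end{proof}

\begin{remark}
Definition~\ref{def:sol} is equivalent to the one in \cite{HSW}, which uses time
dependent test functions and includes an energy bound. Those test functions lie
in $X\cap W^{1,1}((0,T),\lso)$, so the same mollification shows that they are
admissible here, and the energy bound follows from \eqref{eq:energy}.
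Conversely, they include the products of smooth functions of $t$ with the basis
functions of Section~\ref{sec:loc}, which yields \eqref{eq:weak} by density.
\end{remark}

\subsection{Properties of strong solutions}
For $v\in V\cap D(A)$, inequalities \eqref{eq:B2} and \eqref{eq:lady} give
\begin{equation}\label{eq:BL2}
\|B(v,v)\|^2\le C\|v\|_H\|v\|_V\|\nablah v\|\|Av\| .
\end{equation}
Hence a strong solution satisfies $\partial_tv+Av=-\PP B(v,v)$, that is,
\begin{equation}\label{eq:strong}
\partial_tv+B(v,v)-\Deltah v=-\nablah p\quad\text{a.e.,}\qquad
\text{for some }p\in L^2((0,T),H^1(G)).
\end{equation}

\begin{lemma}[Horizontal derivatives]\label{lem:hor}
Let $v$ take values in $\lso$ and satisfy \eqref{eq:class} and
$\|\partial_tv+Av\|\le\|B(v,v)\|$. Then
\[
\|\nablah v(t)\|^2+\int_0^t\big(\|\partial_tv\|^2+\tfrac12\|Av\|^2\big)ds
\le\|\nablah v(0)\|^2\exp\Big(C\int_0^t\|v\|_H^2\|v\|_V^2\,ds\Big).
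\]
\end{lemma}

\begin{proof}
By \eqref{eq:BL2}, the right hand side of \eqref{eq:square} is at most
$\frac12\|Av\|^2+C\|v\|_H^2\|v\|_V^2\|\nablah v\|^2$. Apply Gr\"onwall's
inequality.
\end{proof}

For $\Phi\in C^2(\R^2)$ with gradient $\Phi'$ and Hessian $\Phi''$ we write
\[
D_\Phi(f)=\int_\Omega\big(\Phi''(f)f_x\cdot f_x+\Phi''(f)f_y\cdot f_y\big).
\]

\begin{lemma}[Chain rules]\label{lem:chain}
Let $\Phi\in C^2(\R^2)$ with $\Phi'(0)=0$.
\begin{enumerate}
\item[(a)] Let $\Phi''$ grow at most quadratically, let $v$ be a strong
solution, and let $f$ have the regularity \eqref{eq:class}. Then
\[
\ddt\int_\Omega\Phi(f)+D_\Phi(f)=\ip{\partial_tf+B(v,f)-\Deltah f}{\Phi'(f)} .
\]
\item[(b)] Let $\Phi$ be even and $\Phi''$ bounded. Let $v$ be a $z$-weak
solution on $(0,T)$ which is strong on $(\delta,T)$ for all $\delta\in(0,T)$.
Then
\[
\ddt\int_\Omega\Phi(v_z)+D_\Phi(v_z)=\ip{S(v)}{\Phi'(v_z)} .
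\]
\end{enumerate}
In both cases the differentiated function is absolutely continuous on $[0,T]$.
\end{lemma}

\begin{proof}
(a) Since $H^1(\Omega)\subset L^6(\Omega)$, we have
$\Phi'(f)\in L^\infty((0,T),L^2)$. The chain rule in $t$, applied at almost
every point of $\Omega$, shows that $\int_\Omega\Phi(f)$ is absolutely
continuous with derivative $\ip{\partial_tf}{\Phi'(f)}$. For almost every
$(t,z)$ we have $f\in H^2(G)\cap H^1_0(G)\subset L^\infty(G)$, so that
$\Phi'(f)\in H^1_0(G)$ and $-\ip{\Deltah f}{\Phi'(f)}=D_\Phi(f)$. The transport
term vanishes by \eqref{eq:cancel}.

(b) As $v_{zz}$ need not exist, we use difference quotients. Extend $v$ evenly
and $w=w(v)$ oddly across $z=\pm h$ to $4h$-periodic functions of $z$. Since
$w=0$ at $z=\pm h$, this preserves $w_z=-\divh v$. It also preserves the
regularity of $v$ and equation \eqref{eq:strong}. We work on a period cell,
where (a) holds with the same proof. Let $\tau_\eps$ be the translation by
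$\eps$ in $z$, and let $M_\eps=\eps^{-1}\int_0^\eps\tau_s\,ds$. Because $p$ does
not depend on $z$, the function $f_\eps=(\tau_\eps v-v)/\eps=M_\eps v_z$ solves
\[
\partial_tf_\eps+B(v,f_\eps)-\Deltah f_\eps
=(M_\eps\divh v)\,\tau_\eps v_z-f_\eps\cdot\nablah\tau_\eps v=:S_\eps .
\]
The operators $\tau_\eps$ and $M_\eps$ are contractions on $L^2$, $W$, $H$ and
$L^2_zL^4_{xy}$, and converge strongly to the identity there. Moreover $\Phi'$
is Lipschitz, and $\Phi''$ is bounded and continuous. By \eqref{eq:holder} and
$H\subset L^\infty_zL^2_{xy}$ it follows that
\[
D_\Phi(f_\eps)\to D_\Phi(v_z),\qquad
\ip{S_\eps}{\Phi'(f_\eps)}\to\ip{S(v)}{\Phi'(v_z)}
\]
for almost every $t$, with the integrable majorant
$C_\Phi(\|v\|_V^2+\|v\|_V[v_z]^2)$. Also $f_\eps(t)\to v_z(t)$ in $L^2$ for
every $t\in[0,T]$. Integrate (a) for $f_\eps$ over $(\delta,t)$. Let first
$\delta\to0$, using $f_\eps\in C([0,T],L^2)$, and then $\eps\to0$. This gives
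the integrated form of (b) on the period cell. Since $\Phi$ is even, each
integral is twice the integral over $\Omega$.
\end{proof}

\section{Local solutions}\label{sec:loc}

\begin{proposition}[Local existence and uniqueness]\label{prop:local}
For $v_0\in H_{\os}$ there is a $z$-weak solution on some interval $(0,T')$. It
is strong if also $v_0\in W$. On any interval, a $z$-weak solution is determined
by its initial value.
\end{proposition}

\begin{proof}
\textit{Step 1 (Galerkin approximation).}
Take the Stokes eigenfunctions on $G$, and the products of the Dirichlet
eigenfunctions in $L^2(G)^2$ with $\cos\frac{l\pi(z+h)}{2h}$, $l\ge1$. After
normalization they form an orthonormal basis $(\psi_j)$ of $\lso$. Each $\psi_j$
is smooth, is an eigenfunction of $A$ and of $\partial_z^2$, and has
$\partial_z\psi_j=0$ at $z=\pm h$. So the span of the $\psi_j$ is dense in
$W_{\os}$, and the orthogonal projection $P_n$ onto
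$\operatorname{span}\{\psi_1,\dots,\psi_n\}$ is also orthogonal in $H_{\os}$ and
in $W_{\os}$. Let $v_n$ solve
\[
\partial_tv_n+Av_n+P_nB(v_n,v_n)=0,\qquad v_n(0)=P_nv_0,
\]
in the range of $P_n$. By \eqref{eq:cancel} it satisfies \eqref{eq:energy} with
$P_nv_0$ in place of $v_0$, and so exists for all times. From
$\ip{B(v_n,v_n)}{\psi_j}=-\ip{B(v_n,\psi_j)}{v_n}$ we get
\[
\big|\ddt\ip{v_n}{\psi_j}\big|\le C_j(1+\|v_0\|)\|\nablah v_n\| ,
\]
and the right hand side is bounded in $L^2(0,\infty)$. By density, the functions
$\ip{v_n(\cdot)}\varphi$ are equicontinuous for every $\varphi\in\lso$. Since
$\frac12(\|a\|^2-\|b\|^2)\le\ip{a-b}a$, the choice $\varphi=v_0$ shows that
\begin{equation}\label{eq:small}
\int_0^t\|\nablah v_n\|^2ds\le\ip{v_n(0)-v_n(t)}{v_0}\to0
\quad\text{as }t\to0,\text{ uniformly in }n.
\end{equation}

\textit{Step 2 ($H$-estimate).}
Test with $v_n-\partial_z^2v_n$. By \eqref{eq:cancel}, \eqref{eq:holder},
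\eqref{eq:sup} and \eqref{eq:lady},
\[
\tfrac12\ddt\|v_n\|_H^2+\|v_n\|_V^2=\ip{S(v_n)}{\partial_zv_n}
\le C\|\nablah v_n\|^{1/2}\|v_n\|_V^{3/2}\|v_n\|_H .
\]
Thus $Y_n=1+\|v_n\|_H^2$ satisfies $Y_n(0)\le R:=1+\|v_0\|_H^2$ and
\[
Y_n'+\|v_n\|_V^2\le C_0\|\nablah v_n\|^2Y_n^2 .
\]
By \eqref{eq:small} there is $T'>0$ with
$C_0\int_0^{T'}\|\nablah v_n\|^2ds\le1/(2R)$ for all $n$. Integrating
$-(1/Y_n)'\le C_0\|\nablah v_n\|^2$ gives $Y_n\le2R$ on $[0,T']$. Hence $(v_n)$
is bounded in $L^\infty((0,T'),H)\cap L^2((0,T'),V)$. If $v_0\in W$, then by
Lemma~\ref{lem:hor} it is bounded in all the norms of \eqref{eq:class}.

\textit{Step 3 (Convergence).}
By Step 1 and the Arzel\`a--Ascoli theorem there are a subsequence and a weakly
continuous $v$ such that $\ip{v_n}\varphi\to\ip v\varphi$ uniformly on $[0,T']$
for each $\varphi\in\lso$. The limit has $v(0)=v_0$ and inherits the bounds of
Step 2. As $V$ is compactly embedded in $L^2(\Omega)$, we have $v_n\to v$
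strongly in $L^2((0,T')\times\Omega)$, while $w(v_n)\to w(v)$ weakly in this
space. So we may pass to the limit in $\ip{B(v_n,\psi_j)}{v_n}$. This gives
\eqref{eq:weak} for $\varphi=\psi_j$, and by \eqref{eq:B1} and density for all
$\varphi\in W_{\os}$.

\textit{Step 4 (Uniqueness).}
By \eqref{eq:B1}, \eqref{eq:lady} and Young's inequality, the right hand side of
\eqref{eq:diff} is at most
\[
C\|v\|_V[u]^2+C[v_z]\|\nablah u\|[u]
\le\|\nablah u\|^2+C\big(\|v\|_V^2+[v_z]^4\big)\|u\|^2 .
\]
The coefficient of $\|u\|^2$ is integrable, so $u(0)=0$ implies $u=0$.
\end{proof}

\section{Global strong solutions}\label{sec:glob}

\subsection{Global \textit{a priori} bound}
In this subsection $v$ is a strong solution on $(0,T)$ with
$v_0\in L^\infty(\Omega)$, and $\rho(t)=\|\nablah p(t)\|_{L^2(G)}$.

\begin{lemma}[Pressure]\label{lem:pressure}
One has
\[
\int_0^T\rho^2\,dt\le
K_0:=C\big(\|v_0\|_4^4+\|\nablah v_0\|^2\big)e^{C\|v_0\|^2}.
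\]
\end{lemma}

\begin{proof}
Average \eqref{eq:strong} in $z$ and integrate $wv_z$ by parts. This gives
\[
\partial_t\overline v-\Deltah\overline v+\nablah p=-F,\qquad
F=\overline{v\cdot\nablah v+v\divh v},
\]
and so $\partial_t\overline v+A\overline v=-\PP F$. Since
$\rho\le C(\|\partial_t\overline v\|+\|A\overline v\|+\|F\|)$, identity
\eqref{eq:square} for $\overline v$ yields
\begin{equation}\label{eq:p}
\int_0^t\rho^2\,ds\le C\|\nablah v_0\|^2
+C\int_0^t\!\!\int_\Omega|v|^2|\nablah v|^2 .
\end{equation}
On the other hand, Lemma~\ref{lem:chain}(a) with $\Phi(\xi)=|\xi|^4/4$ and
\eqref{eq:gag} give
\[
\tfrac14\ddt\|v\|_4^4+\int_\Omega|v|^2|\nablah v|^2
\le\int_\Omega|\nablah p||v|^3\le\rho\,\big\|\nablah|v|^3\big\|_1
\le3\rho\,\|v\|_4^2\|\nablah v\| .
\]
Integrate in time, combine with \eqref{eq:p}, and absorb $\rho$ by Young's
inequality:
\[
\|v(t)\|_4^4+\int_0^t\rho^2\,ds\le C\big(\|v_0\|_4^4+\|\nablah v_0\|^2\big)
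+C\int_0^t\|\nablah v\|^2\|v\|_4^4\,ds .
\]
The claim follows from Gr\"onwall's inequality and \eqref{eq:energy}.
\end{proof}

\begin{lemma}[Gaussian tails]\label{lem:exp}
With $K=4|\Omega|+2\|v_0\|_\infty+K_0$ one has
\[
\int_\Omega e^{\lambda|v(t)|}\le e^{K\lambda^2}\qquad
\text{for all }\lambda\ge1,\ t\in[0,T].
\]
\end{lemma}

\begin{proof}
For $n\ge1$ define $\phi\in C^2(\R)$ by $\phi(0)=1$, $\phi'(0)=0$ and
$\phi''(s)=\lambda^2\min\{\cosh\lambda s,n\}$. Then $\phi(s)=\cosh\lambda s$
where $\cosh\lambda s\le n$, and $\phi\ge n$ elsewhere. Hence
$0<\phi''\le\lambda^2\phi$. For $i=1,2$, Lemma~\ref{lem:chain}(a) with
$\Phi(\xi)=\phi(\xi^i)$ and \eqref{eq:gag} give
\begin{align*}
\ddt\int_\Omega\phi(v^i)+\int_\Omega\phi''(v^i)|\nablah v^i|^2
&\le\int_\Omega|\nablah p||\phi'(v^i)|
\le\rho\int_\Omega\phi''(v^i)|\nablah v^i|\\
&\le\int_\Omega\phi''(v^i)|\nablah v^i|^2
+\frac{\lambda^2\rho^2}4\int_\Omega\phi(v^i).
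\end{align*}
Apply Gr\"onwall's inequality and let $n\to\infty$. Since $\phi(s)$ increases to
$\cosh\lambda s$,
\[
\int_\Omega\cosh(\lambda v^i(t))
\le|\Omega|\,e^{\lambda\|v_0\|_\infty+\lambda^2K_0/4}.
\]
Use this with $2\lambda$, together with
$e^{\lambda|v|}\le2\cosh(2\lambda v^1)+2\cosh(2\lambda v^2)$.
\end{proof}

\begin{proposition}[Closed estimate for $\partial_zv$]\label{prop:key}
The function $Y=e+\|v\|_H^2$ satisfies
\begin{equation}\label{eq:key}
Y'+\|v\|_V^2\le L\,Y\log Y,\qquad L=C(K+1)^2 .
\end{equation}
Consequently $Y(t)+\int_0^t\|v\|_V^2\,ds\le Y(0)^{\exp(Lt)}$ for $t\in[0,T]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:chain}(b) with $\Phi(\xi)=|\xi|^2/2$. On almost every slice
$v,v_z\in H^1_0(G)$, so we may integrate by parts horizontally:
\[
\tfrac12\ddt\|v_z\|^2+\|\nablah v_z\|^2=\ip{S(v)}{v_z}
\le C\int_\Omega|v||v_z||\nablah v_z| .
\]
Fix a time at which this holds. Let $k>0$ and $g=(|v|-k)_+$, so that
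$|v|\le k+g$. By \eqref{eq:holder}, \eqref{eq:lady} and Young's inequality, the
right hand side is at most
\[
C\big(k\|v_z\|+\|g\|_{L^\infty_zL^4_{xy}}[v_z]\big)\|\nablah v_z\|
\le\tfrac12\|\nablah v_z\|^2
+C\big(k^2+\|g\|_{L^\infty_zL^4_{xy}}^4\big)\|v_z\|^2 .
\]
Now choose
\[
\lambda=\sqrt{\log Y}\ge1,\qquad k=(K+1)\lambda .
\]
Since $g^6\le6!\,e^{\lambda(|v|-k)}$, Lemma~\ref{lem:exp} gives
\[
\|g\|_6^6\le6!\,e^{K\lambda^2-k\lambda}=6!\,e^{-\lambda^2}=6!/Y .
\]
Moreover $g\le|v|$ and $|g_z|\le|v_z|$, so $\|g\|_H\le Y^{1/2}$. Therefore
\eqref{eq:sup} yields
\[
\|g\|_{L^\infty_zL^4_{xy}}^4\le C\|g\|_6^3\|g\|_H\le C .
\]
Hence $\ddt\|v_z\|^2+\|\nablah v_z\|^2\le C(K+1)^2Y\log Y$, and adding the
derivative of \eqref{eq:energy} proves \eqref{eq:key}. Finally,
$Z=Y+\int_0^t\|v\|_V^2\,ds$ satisfies $Z'\le LZ\log Z$, that is,
$(\log\log Z)'\le L$.
\end{proof}

\subsection{From local to global solutions}
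The next estimate plays no role in global existence. It only supplies the term
$\|\partial_zv\|_{2+\eta}$ in Theorem~\ref{thm:main} when $\eta>0$.

\begin{proposition}[$L^q$-estimate for $\partial_zv$]\label{prop:lq}
Let $v$ be as in Lemma~\ref{lem:chain}(b), and let
$\partial_zv_0\in L^q(\Omega)$ with $2<q<\infty$. Then
\[
\|v_z(t)\|_q^q\le\|\partial_zv_0\|_q^q\,
\exp\Big(C_q\int_0^t\|v\|_V^2\,ds\Big),\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}
For $n\ge1$ and $s\ge0$ let $m(s)=\min\{s,n\}^{q-2}$. Define $\phi$ by
$\phi''=m$ and $\phi(0)=\phi'(0)=0$, and put $\Phi(\xi)=\phi(|\xi|)$. Since
$r^{q-2}m(s)\le m(rs)\le m(s)$ for $0\le r\le1$, both $\phi'(s)/s$ and
$\phi(s)/s^2$ lie between $m(s)/(q(q-1))$ and $m(s)$. The eigenvalues of
$\Phi''(\xi)$ are $\phi''(|\xi|)$ and $\phi'(|\xi|)/|\xi|$, so
Lemma~\ref{lem:chain}(b) applies. For almost every $t$, the function
$f=|v_z|\,m(|v_z|)^{1/2}$ lies in $W$, and
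$|\nablah f|\le\frac q2m(|v_z|)^{1/2}|\nablah v_z|$. Thus, uniformly in $n$,
\[
\|f\|^2\le C_q\int_\Omega\Phi(v_z),\qquad
\|\nablah f\|^2\le C_qD_\Phi(v_z),\qquad |v_z||\Phi'(v_z)|\le f^2 .
\]
By \eqref{eq:holder}, \eqref{eq:sup} and \eqref{eq:lady},
\begin{align*}
\ddt\int_\Omega\Phi(v_z)+D_\Phi(v_z)
&\le C\int_\Omega|\nablah v|f^2\le C\|v\|_V\|f\|\|\nablah f\|\\
&\le D_\Phi(v_z)+C_q\|v\|_V^2\int_\Omega\Phi(v_z).
\end{align*}
Apply Gr\"onwall's inequality and let $n\to\infty$, so that $\Phi(\xi)$
increases to $|\xi|^q/(q(q-1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness and continuity in time were shown in Proposition~\ref{prop:local} and
Lemma~\ref{lem:energy}.

(a) Let $v_0\in H_{\os}\cap W$, and let $T^*>0$ be the supremum of all $T$ for
which a strong solution $v$ exists on $(0,T)$. For almost every $t<T^*$ we have
$\nablah v(t)\in H^1(\Omega)\subset L^6(\Omega)$. Then
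$\nablah v(t)\in L^\infty_zL^4_{xy}$ by \eqref{eq:sup}, and $v(t)$ is bounded
because $W^{1,4}_0(G)\subset L^\infty(G)$. Fix $t_0\in[0,T^*)$ with
$v(t_0)\in L^\infty(\Omega)$, taking $t_0=0$ if $v_0$ is bounded.

Suppose that $T^*<\infty$. Proposition~\ref{prop:key} and then
Lemma~\ref{lem:hor}, both started at $t_0$, show that \eqref{eq:class} holds on
all of $(0,T^*)$. So $v(t)$ has an $L^2$-limit as $t\to T^*$, which lies in
$H_{\os}\cap W$ by weak compactness. Proposition~\ref{prop:local} continues $v$
as a strong solution beyond $T^*$, a contradiction. Hence $T^*=\infty$.

If $v_0$ is bounded, Proposition~\ref{prop:key}, Lemma~\ref{lem:hor} and, for
$\eta>0$, Proposition~\ref{prop:lq} apply on $[0,T]$. As
$\|\nablah\nabla v\|^2\le C\|Av\|^2+\|v\|_V^2$, they bound every term of
$N(0,T)$ by an increasing function of
$\|v_0\|_{H^1}+\|\partial_zv_0\|_{2+\eta}+\|v_0\|_\infty$.

(b) Let $v_0\in H_{\os}$, and let $v$ be the local $z$-weak solution on
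$(0,T')$. For almost every $t_1\in(0,T')$ we have
$v(t_1)\in V_{\os}\subset H_{\os}\cap W$. By (a) with $\eta=0$, a global strong
solution starts from $v(t_1)$, and by uniqueness it agrees with $v$ on
$[t_1,T']$. Since $t_1$ can be arbitrarily small, $v$ extends to a $z$-weak
solution on $(0,T)$ which is strong on every $(\delta,T)$. Together with
Proposition~\ref{prop:lq} this gives $N(\delta,T)<\infty$.
\end{proof}

\section{Some inequalities}\label{sec:ineq}

H\"older's inequality, first in $(x,y)$ and then in $z$, gives
\begin{equation}\label{eq:holder}
\int_\Omega|a||f||g|\le\|a\|_{L^\infty_zL^2_{xy}}[f][g],\qquad
\big\||a||f|\big\|\le\|a\|_{L^\infty_zL^4_{xy}}[f].
\end{equation}

\begin{lemma}[Estimates on slices]
For $f\in H$,
\begin{equation}\label{eq:sup}
\|f\|_{L^\infty_zL^2_{xy}}^2\le C\|f\|\|f\|_H,\qquad
\|f\|_{L^\infty_zL^4_{xy}}^4\le C\|f\|_6^3\|f\|_H .
\end{equation}
For $f\in L^2_zH^1_{xy}$,
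\begin{equation}\label{eq:lady}
[f]^2\le C\|f\|\|f\|_{L^2_zH^1_{xy}},\qquad\text{and}\qquad
[f]^2\le C\|f\|\|\nablah f\|\quad\text{if }f\in W.
\end{equation}
For $a\in L^2(G)$ and $f\in L^1_zW^{1,1}_{0,xy}$,
\begin{equation}\label{eq:gag}
\int_\Omega|a||f|\le\|a\|_{L^2(G)}\|\nablah f\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $r=2,4$ and almost every $(x,y)$,
\[
\sup_z|f|^r\le\int_{-h}^h|f|^{r-1}\Big(\frac{|f|}{2h}+r|f_z|\Big)dz .
\]
Integration over $G$ and the Cauchy--Schwarz inequality give \eqref{eq:sup}. For
\eqref{eq:lady}, integrate Ladyzhenskaya's inequality
$\|f\|_{L^4(G)}^2\le C\|f\|_{L^2(G)}\|f\|_{H^1(G)}$ in $z$, and use Poincar\'e's
inequality in $G$ if $f\in W$. For \eqref{eq:gag}, apply on each slice the
Cauchy--Schwarz inequality and the Sobolev inequality
$\|f\|_{L^2(G)}\le\|\nablah f\|_{L^1(G)}$ for $f\in W^{1,1}_0(G)$.
\end{proof}

\begin{lemma}[The transport term]
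For $v,f\in V$ and $\varphi\in L^2_zL^4_{xy}$,
\begin{align}
\int_\Omega|B(v,f)||\varphi|
&\le C\big([v]\|f\|_V+\|\nablah v\|[f_z]\big)[\varphi],\label{eq:B1}\\
\|B(v,v)\|&\le C\big([v]+[v_z]\big)[\nablah v].\label{eq:B2}
\end{align}
If $v\in V_{\os}$, $f,g\in V$, and $\Phi\in C^1(\R^2)$ has a gradient of
polynomial growth, then
\begin{equation}\label{eq:cancel}
\ip{B(v,f)}{\Phi'(f)}=0,\qquad \ip{B(v,f)}g=-\ip{B(v,g)}f .
\end{equation}
\end{lemma}

\begin{proof}
The two estimates follow from \eqref{eq:holder} and the bounds
\begin{gather*}
\|\nablah f\|_{L^\infty_zL^2_{xy}}\le C\|f\|_V,\qquad
\|v\|_{L^\infty_zL^4_{xy}}\le C([v]+[v_z]),\\
\|w(v)\|_{L^\infty_zL^r_{xy}}\le C\|\nablah v\|_{L^2_zL^r_{xy}}\quad(r=2,4),
\end{gather*}
all of which are obtained by integrating in $z$. For smooth $f$ we have
$\ip{B(v,f)}{\Phi'(f)}=\int_\Omega(v,w(v))\cdot\nabla(\Phi(f))=0$, because
$(v,w(v))$ is divergence free and its normal component vanishes on
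$\partial\Omega$. Smooth functions are dense in $V$, and
$V\subset L^\infty_zH^1_{xy}\subset L^q(\Omega)$ for all $q<\infty$. Hence
$f\mapsto\Phi'(f)$ is continuous from $V$ to $L^4(\Omega)\subset L^2_zL^4_{xy}$,
and \eqref{eq:B1} extends the identity to all $f\in V$. The second identity
follows by polarizing the case $\Phi(\xi)=|\xi|^2/2$.
\end{proof}

\end{document}
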